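\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\epsilon}
\newcommand{\fii}{\varphi}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\br}{{\bf r}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\WF}{\mathrm{WF}_{A}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\title[Kernel of the broken ray transform]{On the kernel of the broken ray transform in the disc and in the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We answer a question of Kenig and Salo in the negative: the integrals along billiard trajectories with endpoints in an open set $E$ of the boundary need not determine a smooth function, even in the Euclidean disc. The kernel is infinite dimensional if $E$ is an arc shorter than a half circle, or any finite union of sufficiently short arcs, and it is trivial if $E$ is an arc longer than a half circle. In a ball of dimension at least three, every $E$ determines the continuous functions of compact support. The counterexamples are based on the description of Radon data as traces of A-analytic maps.
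\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the recovery of a function from its integrals along rays which enter and leave a domain through an open part $E$ of the boundary, while the rest of the boundary acts as a mirror. This broken ray transform arises in the work of Kenig and Salo on the Calder\'on problem with partial data, and they asked whether it is injective \cite{kenigSalo13,kenigSalo14}. If $E$ is the whole boundary, one obtains the X-ray transform. For a small set $E$ the question has, to our knowledge, remained open even in the Euclidean disc.

Most uniqueness results concern mirrors which do not focus. Convex obstacles are treated in \cite{eskin}, \cite{ilmavirtaSalo}, \cite{ilmavirtaPaternain}, \cite{jatharKarRailo}, and flat mirrors in \cite{hubenthal}, \cite{ilmavirta15}. The closest work is due to Ilmavirta \cite{ilmavirta13}, who proved that in the disc every open $E$ determines the functions which are uniformly quasianalytic in the angular variable, and obtained corresponding results in balls. A focusing mirror creates conjugate points, and Zhang \cite{zhang} showed that singularities at such points may cancel, as they do for geodesics \cite{MSU}. This gives functions with smooth data, but does not decide whether the data can vanish.

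We show that the quasianalyticity in \cite{ilmavirta13} cannot be weakened to smoothness. In the disc there is an infinite dimensional space of smooth functions with zero data whenever $E$ lies in an arc of length less than $\pi$. The same is true if $E$ consists of $k$ arbitrarily placed arcs of length at most $8^{-k}$; see Theorem \ref{MainTh} and Corollary \ref{arcsCor}. The constant $\pi$ is sharp, by Theorem \ref{longArcTh}. In dimension three and higher, Theorem \ref{ballTh} gives uniqueness for every $E$ in the class of continuous functions of compact support. We do not settle the case of an arc of length exactly $\pi$, of compactly supported functions in the disc, or of functions reaching the boundary in higher dimensions. No claim is made about uniqueness in the Calder\'on problem itself.

In what follows $\Omega$ is the open unit ball of $\mathbb{R}^n$, $\Gamma$ is its boundary, and $E\subset\Gamma$ is open and nonempty. Except in the second half of Section \ref{S:uniqueness} we take $n=2$ and identify $\mathbb{R}^2$ with $\mathbb{C}$.

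\begin{definition}
A {\em broken ray} is a polygonal line with vertices $z_0,\dots,z_L\in\Gamma$, $L\geq1$, which obeys the law of reflection at $z_1,\dots,z_{L-1}$ and has $z_0,z_L\in E$. The {\em broken ray transform} $B_Ef$ of $f\in C(\ol\Omega)$ assigns to each broken ray the integral of $f$ along it.
\end{definition}

A broken ray with an intermediate vertex in $E$ splits into two broken rays, so forbidding such vertices would not change the kernel.

Our approach starts from the transport equation $\theta\cdot\nabla v(x,\theta)=f(x)$. Write the directions at $z=e^{i\fii}\in\Gamma$ as $\theta=ize^{i\alpha}$, and let $u(\fii,\alpha)$ be the trace of $v$. If $u$ is even in $\alpha$ and vanishes over $E$, then $B_Ef=0$. We take from Sadiq and Tamasan \cite{sadiqTamasan15} the idea that such traces can be recognized on the boundary alone: their negative Fourier modes in $\theta$ are the boundary values of an A-analytic map in the sense of Bukhgeim \cite{bukhgeim}. We therefore look for an A-analytic map which satisfies a reality condition of Riemann--Hilbert type on the mirror and vanishes on $E$.

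In Section \ref{S:prelim} we write the trace condition in Fourier coefficients and exhibit singular solutions. The functionals which annihilate the traces are polynomials in the two endpoints of a chord. We estimate them in Section \ref{S:estimate} by letting the endpoints move into the disc, a use of complex lines which is familiar from twistor theory \cite{lebrunMason}, \cite{BMP}. In Section \ref{S:kernel} this estimate turns the singular solutions into smooth ones. Section \ref{S:uniqueness} contains the uniqueness results.

\section{Preliminaries}\label{S:prelim}

This section fixes the notation, reduces the construction of counterexamples to a problem on the boundary, and records a lemma on Cauchy integrals.

For $0<\alpha<\pi$, let $Rf(\fii,\alpha)$ be the integral of $f$ over the chord with endpoints $e^{i(\fii\pm\alpha)}$. For integers $m,a\geq0$, let $Z_{m,a}(re^{i\fii})=R^m_{m+2a}(r)e^{-im\fii}$ be the Zernike polynomial. It has degree $m+2a$ in the Cartesian coordinates, it is bounded by one on $\ol\Omega$, and Cormack's formula \cite{cormack} reads
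\begin{equation}\label{cormackEq}
RZ_{m,a}(\fii,\alpha)=\frac{2}{m+2a+1}\,e^{-im\fii}\sin(m+2a+1)\alpha .
\end{equation}
For a distribution $\psi$ on $\Gamma$ we use the convention
\[
\hat\psi(m)=\frac1{2\pi}\int_0^{2\pi}\psi(\fii)e^{im\fii}d\fii,\qquad \psi=\sum_{m\in\mathbb{Z}}\hat\psi(m)e^{-im\fii}.
\]

Fix an integer $N\geq1$. For $\pi/2<\rho<\pi$ we set
\[
q(z):=\re z^N-\cos\rho,\qquad \Gamma_\rho:=\{z\in\Gamma:\ q(z)\geq0\}.
\]
The set $\Gamma_\rho$ will be the mirror. It consists of $N$ equally spaced closed arcs of total length $2\rho$.

\begin{definition}
Let $X_\rho$ be the space of sequences $\bu=\langle u_0,u_1,\dots\rangle$ of real distributions supported in $\Gamma_\rho$ such that
\[
\|\bu\|:=\sup_{a\geq0,\;m\in\mathbb{Z}}\frac{|\hat u_a(m)|}{1+a+|m|}<\infty .
\]
We call $\bu$ {\em smooth} if $\hat u_a(m)=O\big((1+a+|m|)^{-p}\big)$ for every $p$, and {\em admissible} if
\begin{equation}\label{admissible}
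\hat u_a(a+b+1)=\hat u_b(a+b+1)\qquad\text{for all }a,b\geq0 .
\end{equation}
\end{definition}

To a smooth $\bu$ we associate the function
\begin{equation}\label{uDefn}
u(\fii,\alpha):=\sum_{a=0}^\infty u_a(\fii)\cos(2a+1)\alpha .
\end{equation}
The relations \eqref{admissible} are the form which the trace condition of \cite{sadiqTamasan15} takes for such functions in the disc; see \cite{sadiqTamasan22} for range conditions written as symmetries of Fourier coefficients. We only need their sufficiency, which we check directly.

\begin{lemma}\label{traceLemma}
For each smooth admissible $\bu\in X_\rho$ there is a real valued $f\in C^\infty(\ol\Omega)$ with
\begin{equation}\label{coboundary}
Rf(\fii,\alpha)=u(\fii+\alpha,\alpha)-u(\fii-\alpha,\alpha).
\end{equation}
The map $\bu\mapsto f$ is linear and injective. If $E\cap\Gamma_\rho=\emptyset$, then $B_Ef=0$.
\end{lemma}

\begin{proof}
Since the $u_a$ are real, the right hand side of \eqref{coboundary} equals
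\[
2\im\sum_{m\geq1}\sum_{a\geq0}\hat u_a(m)e^{-im\fii}\big[\sin(m+2a+1)\alpha+\sin(m-2a-1)\alpha\big].
\]
If $a<m$, the second sine is $\sin(b-a)\alpha$ with $b=m-a-1\geq0$, and by \eqref{admissible} these terms cancel when $a$ and $b$ are exchanged. If $a\geq m$, the second sine is $-\sin(m+2(a-m)+1)\alpha$. By \eqref{cormackEq}, the equation \eqref{coboundary} thus holds for
\[
f:=\im\sum_{m\geq1}\sum_{a\geq0}(m+2a+1)\big[\hat u_a(m)-\hat u_{a+m}(m)\big]Z_{m,a}.
\]
A real polynomial $Z$ of degree $d$ satisfies $\max_{\ol\Omega}|\nabla Z|\leq d^2\max_{\ol\Omega}|Z|$, see \cite{kellogg}. Hence the series converges in $C^\infty(\ol\Omega)$.

If $f=0$, then $u(\cdot,\alpha)$ has period $2\alpha$ and vanishes on an arc. It therefore vanishes identically when $\alpha/\pi$ is irrational, and $\bu=0$ by continuity.

Finally, the vertices of a broken ray are $e^{i(\fii+2j\alpha)}$, $0\leq j\leq L$, for some $0<\alpha<\pi$. By \eqref{coboundary}, the integral of $f$ along it is $u(\fii+2L\alpha,\alpha)-u(\fii,\alpha)$. Both terms vanish if $E\cap\Gamma_\rho=\emptyset$.
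\end{proof}

Admissible sequences which are not smooth are easy to find.

\begin{lemma}\label{roughLemma}
The admissible sequences form an infinite dimensional subspace of $X_\rho$.
\end{lemma}

\begin{proof}
Since $2\rho>\pi$, the set $\Gamma_\rho\cap(-\Gamma_\rho)$ has interior points. Let $\psi$ be any smooth real function supported there with $\psi(\fii+\pi)=-\psi(\fii)$, and let $u_a=(-1)^a\psi$. If $a+b+1$ is even, both sides of \eqref{admissible} vanish. If it is odd, then $u_a=u_b$.
\end{proof}

These sequences correspond formally to $f=\psi'(\fii)/(2r^2)$, which is not even integrable. Our task is to remove the singularity while enlarging the mirror only slightly.

\begin{lemma}\label{gluingLemma}
Let $\delta,\gamma>0$, and let $h_k^\pm$ be entire functions such that, for $|t|<\delta$,
\[
|h_k^+(t)|\leq1\ \text{ if }\im t>0,\qquad |h_k^-(t)|\leq e^{\gamma\im t}\ \text{ if }\im t<0 .
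\]
If $h_k^+-h_k^-\to0$ in $C^1[-\delta,\delta]$, then $\limsup_{k\to\infty}|h_k^+(0)|<1$.
\end{lemma}

\begin{proof}
Multiply $h_k^+-h_k^-$ by a fixed function in $C_0^\infty(-\delta,\delta)$ which equals one on $[-\delta/2,\delta/2]$, and let $e_k$ be the Cauchy integral of the product along $\mathbb{R}$. By the Sokhotski--Plemelj theorem \cite{muskhelishvili}, $e_k$ is continuous up to $\mathbb{R}$ from each side, its jump is this product, and $e_k\to0$ uniformly. Thus $h_k^+-e_k$ in the upper half disc and $h_k^--e_k$ in the lower one form a single holomorphic function in $|t|<\delta/2$. Its mean value over $|t|=\delta/4$ gives
\[
|h_k^+(0)|\leq\frac12+\frac1{2\pi}\int_0^\pi e^{-\frac14\gamma\delta\sin s}\,ds+o(1).\qedhere
\]
\end{proof}

\section{An estimate for the annihilators of A-analytic traces}\label{S:estimate}

We show here that an error in \eqref{admissible} can be corrected by a real sequence supported on the mirror.

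Let $\cA$ be the space of complex polynomials $P(w,z)=\sum_{a,b\geq0}p_{ab}w^az^b$ with $p_{ab}=-p_{ba}$. For $P\in\cA$ define the polynomials $G_a$ by
\begin{equation}\label{Gdefn}
zP(z\nu,z)=\sum_{a}G_a(z)\nu^a,\qquad G_a(z)=\sum_bp_{ab}z^{a+b+1}.
\end{equation}
For any sequence $\bv$ of distributions on $\Gamma$, real or not, we set
\begin{equation}\label{pairing}
(\bv,P):=\sum_{a,b}p_{ab}\,\hat v_a(a+b+1)=\sum_a\frac1{2\pi}\int_0^{2\pi}v_a(\fii)G_a(e^{i\fii})\,d\fii .
\end{equation}
Thus $\bu\in X_\rho$ is admissible if and only if $(\bu,P)=0$ for all $P\in\cA$. We will compare the two quantities
\begin{align*}
|P|_\rho&:=\max\{|P(w,z)|:\ |w|\leq1,\ z\in\Gamma_\rho\},\\
[P]_\rho&:=\sum_a\Big((1+a)\max_{\Gamma_\rho}|\re G_a|+\max_{\Gamma_\rho}|\partial_\fii\re G_a|\Big).
\end{align*}
Cauchy's inequality in \eqref{Gdefn} gives
\begin{equation}\label{cauchyIneq}
\max_{\Gamma_\rho}|G_a|\leq|P|_\rho .
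\end{equation}

The quantity $|P|_\rho$ also controls $P$ in a part of the bidisc. To describe it, let
\[
Q(z):=\frac{2\re z^N-(1+|z|^{2N})\cos\rho}{1-|z|^{2N}},\qquad z\in\Omega .
\]

\begin{lemma}\label{hullLemma}
If $w,z\in\Omega$ and $Q(w)+Q(z)>0$, then $|P(w,z)|\leq|P|_\rho$ for all $P\in\cA$.
\end{lemma}

\begin{proof}
The M\"obius map $\tau(\zeta)=(e^{i\rho}\zeta-1)/(e^{i\rho}-\zeta)$ satisfies
\[
|e^{i\rho}-\zeta|^2\tau(\zeta)=2\re\zeta-(1+|\zeta|^2)\cos\rho+i(1-|\zeta|^2)\sin\rho .
\]
Hence $\tau$ maps $\Omega$ onto the upper half plane, $\tau(z^N)\in[0,\infty]$ exactly when $z\in\Gamma_\rho$, and $Q(z)=\sin\rho\,\cot\arg\tau(z^N)$. The hypothesis says that
\[
\omega:=\arg\tau(w^N)+\arg\tau(z^N)<\pi .
\]
Let $\lambda=\tau(w^N)\tau(z^N)$, and on the sector $0\leq\arg\zeta\leq\omega$ consider
\[
M(\zeta):=\max\big\{|P(w',z')|:\ \tau(z'^N)=\zeta,\ \tau(w'^N)=\lambda/\zeta\big\}.
\]
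Here $w',z'\in\ol\Omega$. The function $M$ is continuous on the closure of the sector in the Riemann sphere. Away from at most two points it is locally a maximum of moduli of holomorphic functions, so it is subharmonic in the open sector. On the boundary one of $w',z'$ lies in $\Gamma_\rho$, and by antisymmetry $M\leq|P|_\rho$ there. The maximum principle at $\zeta=\tau(z^N)$ gives the claim.
\end{proof}

\begin{lemma}\label{halfDiscLemma}
Let $w,z\in\Gamma$ and $s,s'>0$ satisfy $q(w)/s'+q(z)/s>0$. There is $\delta>0$ such that
\[
|P(w'e^{is't},z'e^{ist})|\leq|P|_{\rho'}\qquad\text{for }|t|<\delta,\ \im t>0,
\]
whenever $P\in\cA$, $w',z'\in\Gamma$, and $(\rho',w',z')$ is within $\delta$ of $(\rho,w,z)$.
\end{lemma}

\begin{proof}
The function $N\im t\cdot Q(ze^{ist})$ extends continuously in $(\rho,z,t)$ to $\im t=0$, and its value at $t=0$ is $q(z)/s$. Now apply Lemma \ref{hullLemma}.
\end{proof}

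Next we follow $P$ along billiard trajectories. For $z,\nu\in\Gamma$ let
\[
F(z,\nu):=zP(z\nu,z)+\ol{zP(z\ol\nu,z)}=2\sum_a\nu^a\re G_a(z).
\]
On $\Gamma_\rho\times\Gamma$, the function $F$ and its first derivatives in the two angles are bounded by $2[P]_\rho$. For a trajectory $z_j=z_0\nu^j$, $j\in\mathbb{Z}$, write $P_j=P(z_{j+1},z_j)$ and $q_j=q(z_j)$. Antisymmetry gives
\begin{equation}\label{oneStep}
P_j-z_j^{-2}\,\ol{P_{j-1}}=z_j^{-1}F(z_j,\nu),
\end{equation}
so that a reflection on $\Gamma_\rho$ changes $|P_j|$ by at most $2[P]_\rho$. Two applications of \eqref{oneStep} give
\begin{equation}\label{twoSteps}
P_{j+1}-\nu^{-2}P_{j-1}=z_{j+1}^{-1}F(z_{j+1},\nu)+z_jz_{j+1}^{-2}\,\ol{F(z_j,\nu)} .
\end{equation}
Moreover, if $\nu=e^{2i\alpha}$, then
\[
q_{j-1}+2q_j+q_{j+1}=4q_j\cos^2N\alpha-4\cos\rho\,\sin^2N\alpha .
\]
Since $\cos\rho<0$, we obtain
\begin{equation}\label{focusing}
q_{j-1}+2q_j+q_{j+1}>0\qquad\text{whenever }q_j>0 .
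\end{equation}

\begin{theorem}\label{estimateTh}
For each compact interval $I\subset(\pi/2,\pi)$ there is a constant $K$ such that
\[
|P|_\rho\leq K[P]_\rho\qquad\text{for all }P\in\cA,\ \rho\in I .
\]
\end{theorem}

\begin{proof}
Suppose not. Then there are $\rho_k\to\rho$ in $I$ and $P^{(k)}\in\cA$ with
\[
|P^{(k)}|_{\rho_k}=1,\qquad \eta_k:=[P^{(k)}]_{\rho_k}\to0 .
\]
By the maximum principle in the first variable there are $(\zeta_k,\nu_k)\in\Gamma_{\rho_k}\times\Gamma$ with
\begin{equation}\label{extremal}
|P^{(k)}(\zeta_k\nu_k,\zeta_k)|\to1 .
\end{equation}
After a small perturbation we may assume $\nu_k^N\neq1$. We pass to subsequences freely, and denote the limit of $(\zeta_k,\nu_k)$ by $(\zeta,\nu)$. The function $q$ below is the one for the limiting $\rho$.

We first arrange that $q(\zeta)>0$. If this fails, then $\zeta^N=e^{\pm i\rho}$. We treat $\zeta^N=e^{i\rho}$; in the other case the signs of all angles are reversed. By \eqref{oneStep}, we may replace $\nu_k$ by $\ol\nu_k$ without losing \eqref{extremal}. So assume that $\nu_k^N=e^{-i\sigma_k}$ with $0<\sigma_k\leq\pi$ and $\sigma_k\to\sigma$.

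If $\sigma>0$, then $(\zeta\nu)^N=e^{i(\rho-\sigma)}$ and $|\rho-\sigma|<\rho$, because $\sigma\leq\pi<2\rho$. Thus $q(\zeta\nu)>0$, and by antisymmetry we may replace $(\zeta_k,\nu_k)$ by $(\zeta_k\nu_k,\ol\nu_k)$.

If $\sigma=0$, then $\nu^N=1$ and $\nu_k=\nu e^{-i\sigma_k/N}$ for large $k$. For a trajectory $z_j=z_0\nu'^j$ put
\[
H_k(z_0,\nu'):=P^{(k)}_{2N}-\nu'^{-2N}P^{(k)}_0 .
\]
By \eqref{twoSteps}, $H_k$ is a sum of the values $F^{(k)}(z_j,\nu')$, $1\leq j\leq2N$, or their conjugates, each multiplied by a fixed Laurent monomial in $z_0,\nu'$. Also $H_k(z_0,\nu)=0$, since for $\nu'=\nu$ the trajectory has period $N$. Suppose that $0\leq\arg z_0^N\leq\rho_k$ and that $k$ is large. As $\nu'$ moves along the short arc from $\nu$ to $\nu_k$, the points $z_1,\dots,z_{2N}$ stay in $\Gamma_{\rho_k}$. Therefore
\[
|H_k(z_0,\nu_k)|\leq C\sigma_k\eta_k ,
\]
with $C$ depending only on $N$. We apply this to $L_k=\lfloor1/(2N\sigma_k)\rfloor$ consecutive blocks of $2N$ reflections, starting at $\zeta_k$. This is allowed, since $\arg z_j^N$ decreases by at most $1<\pi/2$ altogether. The total change of $|P^{(k)}_j|$ is $O(\eta_k)$. Hence we may replace $\zeta_k$ by $\zeta_k\nu_k^{2NL_k}$, whose $N$-th power tends to $e^{i(\rho-1)}$.

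From now on $q(\zeta)>0$. Consider the trajectories $z_{j,k}=\zeta_k\nu_k^j$, their limit $z_j$, and $q_j=q(z_j)$. Let $\Lambda$ be the maximal set of consecutive integers which contains $0$ and on which $q_j>0$. By \eqref{oneStep} and \eqref{extremal},
\begin{equation}\label{extremal2}
|P^{(k)}(z_{j+1,k},z_{j,k})|\to1\qquad\text{for each }j\in\Lambda .
\end{equation}
Given a real arithmetic progression $(s_j)$, define the entire functions
\[
z_{j,k}(t):=z_{j,k}e^{is_jt},\qquad P_{j,k}(t):=P^{(k)}\big(z_{j+1,k}(t),z_{j,k}(t)\big).
\]
For real $t$ the points $z_{j,k}(t)$ again form a trajectory. For a fixed $j\in\Lambda$, the point $z_{j,k}(t)$ lies in $\Gamma_{\rho_k}$ if $k$ is large and $t\in[-\delta,\delta]$, with $\delta>0$ small and independent of $k$. We distinguish two cases.

Suppose that $\Lambda$ does not have exactly two elements. After a shift of the index, either $\{0,1,2\}\subset\Lambda$, or $\Lambda=\{1\}$. We take $s_1=1$ and choose $s_0,s_2>0$ with
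\[
s_0+s_2=2,\qquad q_1+q_0/s_0>0,\qquad q_1+q_2/s_2>0 .
\]
In the first situation $s_0=s_2=1$ will do. In the second the choice is possible because the nonnegative numbers $-q_0/q_1$ and $-q_2/q_1$ have sum less than $2$, by \eqref{focusing}. Set
\[
h_k^+(t):=P_{1,k}(t),\qquad h_k^-(t):=z_{1,k}(t)^{-2}\,\ol{P_{0,k}(\ol t)} .
\]
By Lemma \ref{halfDiscLemma}, the bounds in Lemma \ref{gluingLemma} hold with $\gamma=2$, for small $\delta$ and large $k$. By \eqref{oneStep}, $h_k^+-h_k^-\to0$ in $C^1[-\delta,\delta]$. Thus Lemma \ref{gluingLemma} contradicts \eqref{extremal2}.

In the remaining case we shift the index so that $\Lambda=\{1,2\}$, and take
\[
s_0=-2q_1-q_2,\qquad s_1=-q_1,\qquad s_2=q_2,\qquad s_3=q_1+2q_2 .
\]
By \eqref{focusing} at $j=2$ and at $j=1$,
\[
\frac{q_2}{s_2}+\frac{q_3}{s_3}>0,\qquad \frac{q_1}{|s_1|}+\frac{q_0}{|s_0|}>0 .
\]
Set
\[
h_k^+(t):=P_{2,k}(t),\qquad h_k^-(t):=\Big(\frac{z_{1,k}(t)}{z_{2,k}(t)}\Big)^2P_{0,k}(t).
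\]
Lemma \ref{halfDiscLemma}, applied to $P_{2,k}(t)$ and to $P_{0,k}(-t)$, gives the bounds in Lemma \ref{gluingLemma} with $\gamma=2(q_1+q_2)$. By \eqref{twoSteps}, $h_k^+-h_k^-\to0$ in $C^1[-\delta,\delta]$. Again we contradict \eqref{extremal2}.
\end{proof}

\begin{cor}\label{solveCor}
Let $\rho\in I$, and let $\ell$ be a complex linear functional on $\cA$ with $|\ell(P)|\leq\eta|P|_\rho$. Then there is $\br\in X_\rho$ such that $\|\br\|\leq2K\eta$ and $(\br,P)=\ell(P)$ for all $P\in\cA$.
\end{cor}

\begin{proof}
Consider the real space of finite sequences $(y_a)$ of real functions in $C^1(\Gamma_\rho)$, with the norm $\sum_a\big((1+a)\max|y_a|+\max|\partial_\fii y_a|\big)$. By Theorem \ref{estimateTh}, the rule $(\re G_a|_{\Gamma_\rho})_a\mapsto\re\ell(P)$ defines a functional of norm at most $K\eta$ on a subspace. Extend it by the Hahn--Banach theorem. The extension has the form $\sum_a\frac1{2\pi}\int r_ay_a\,d\fii$ with real distributions $r_a$ supported in $\Gamma_\rho$. Testing with $\cos m\fii$ and $\sin m\fii$ gives $\|\br\|\leq2K\eta$. By \eqref{pairing} we have $\re(\br,P)=\re\ell(P)$, and replacing $P$ by $iP$ shows that the imaginary parts agree as well.
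\end{proof}

\section{Non-uniqueness for the broken ray transform}\label{S:kernel}

The correction in Corollary \ref{solveCor} is not smooth. We therefore alternate smoothing and correction, in the manner of Nash \cite{nash}.

Fix an even Schwartz function $\kappa$ on $\mathbb{R}$, with $0\leq\kappa\leq1=\kappa(0)$, whose Fourier transform is supported in $[-1,1]$. Let
\[
\Theta(t):=\int_{-\infty}^t\kappa\Big/\int_{-\infty}^\infty\kappa,\qquad \chi_\eps(t):=\Theta(\eps^{-1}-\eps t),\qquad 0<\eps\leq1 .
\]
Then $\Theta(t)+\Theta(-t)=1$, $\Theta$ decays rapidly at $-\infty$, and its Fourier transform is also supported in $[-1,1]$. Define the operator $S_\eps$ on sequences by multiplying $\hat u_a(m)$ by
\[
\sigma_\eps(a,m):=\chi_\eps(a)\,\kappa(\eps m)\in[0,1].
\]
A multiplier in $m$ which is the Fourier transform of a distribution supported in $[-\delta,\delta]$ acts by convolution, and so enlarges supports by an angle at most $\delta$. In particular, since $\kappa$ is real and even, $S_\eps$ maps $X_\rho$ to $X_{\rho+N\eps}$.

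\begin{lemma}\label{stepLemma}
Let $\rho$ and $\rho'=\rho+3N\eps$ belong to the compact interval $I\subset(\pi/2,\pi)$, and let $\bu\in X_\rho$ be admissible. There is $\br\in X_{\rho'}$ such that $S_\eps\bu-\br$ is admissible and
\[
\|\br\|\leq K_p\,\eps^p\|\bu\|\qquad\text{for every }p\geq1,
\]
where $K_p$ does not depend on $\eps$, $\rho$ or $\bu$.
\end{lemma}

\begin{proof}
Throughout the proof the indices are related by $m=a+b+1$. For $P\in\cA$, the array $p_{ab}\,\hat u_a(m)\kappa(\eps m)$ is antisymmetric in $a,b\geq0$ by \eqref{admissible}. Hence the sum defining $(S_\eps\bu,P)$ does not change if we subtract from $\chi_\eps(a)$ the symmetric array
\[
\chi_\eps(a)\Theta(\eps(a-b))+\chi_\eps(b)\Theta(\eps(b-a)).
\]
It follows that $(S_\eps\bu,P)=(\bv,P)$, where the complex sequence $\bv$ is defined for all $a\geq0$ and $m\in\mathbb{Z}$ by $\hat v_a(m)=\mu(a,m)\hat u_a(m)$, with
\[
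\mu(a,m):=\kappa(\eps m)\,\Theta(\eps(b-a))\,\big[\chi_\eps(a)-\chi_\eps(b)\big].
\]
For fixed $a$, each of the three factors is a function of $m$ with Fourier transform supported in $[-\eps,\eps]$. Thus $v_a$ is supported in $\Gamma_{\rho'}$.

Put $x=\eps(a+|b|)$. The product of the first two factors of $\mu$ is $O((1+x)^{-p})$ for every $p$: use the first factor if $b\geq0$, and the second if $b<0$. The third factor is bounded by one, and it is $O(\eps^p)$ if $x\leq1/(2\eps)$. Therefore $\mu=O((\eps^{-1}+x)^{-p})$ for every $p$. Since $(\eps^{-1}+x)^2\geq1+a+|b|$, we get
\[
|\mu(a,m)|\leq C_p\,\eps^p(1+a+|b|)^{-4},\qquad \sum_{a,m}|\hat v_a(m)|\leq C_p'\,\eps^p\|\bu\| .
\]
By \eqref{pairing} and \eqref{cauchyIneq},
\[
|(S_\eps\bu,P)|\leq|P|_{\rho'}\sum_{a,m}|\hat v_a(m)| .
\]
It remains to apply Corollary \ref{solveCor} to $\ell=(S_\eps\bu,\cdot)$.
\end{proof}

\begin{prop}\label{densityProp}
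Let $\pi/2<\rho<\rho'<\pi$. Every admissible $\bu\in X_\rho$ is a limit of smooth admissible sequences in $X_{\rho'}$, in the sense that each coefficient $\hat u_a(m)$ is the limit of the corresponding coefficients.
\end{prop}

\begin{proof}
Take $I=[\rho,\rho']$, and an integer $J$ so large that $6N2^{-J}\leq\rho'-\rho$. Starting from $\bu^J=\bu$, use Lemma \ref{stepLemma} to define the admissible sequences
\[
\bu^{j+1}:=S_{2^{-j}}\bu^j-\br^j,\qquad j\geq J .
\]
The parameter of the mirror grows by $3N2^{-j}$ at step $j$, so all of them lie in $X_{\rho'}$. Since $\|\bu^{j+1}\|\leq(1+K_12^{-j})\|\bu^j\|$, their norms are bounded independently of $j$ and $J$. Consequently
\begin{equation}\label{rSmall}
\|\br^j\|\leq C_p2^{-jp}\qquad\text{for every }p .
\end{equation}
Let $\Pi_j:=\prod_{l\geq j}\sigma_{2^{-l}}(a,m)\in[0,1]$. As $j\to\infty$, the coefficients of $\bu^j$ converge to
\begin{equation}\label{limitEq}
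\hat u^\infty_a(m):=\Pi_J\,\hat u_a(m)-\sum_{j\geq J}\Pi_{j+1}\,\hat r^j_a(m).
\end{equation}
Because the norms are bounded, each component converges in the sense of distributions. Hence $\bu^\infty$ is an admissible element of $X_{\rho'}$.

Suppose that $2\cdot4^l\leq\max(a,|m|)<2\cdot4^{l+1}$ with $l\geq J$. Then $\sigma_{2^{-l}}(a,m)=O(2^{-lp})$ for every $p$, and the same bound holds for $\Pi_j$ when $j\leq l$. The terms of \eqref{limitEq} with $j\geq l$ are controlled by \eqref{rSmall}. Altogether
\[
|\hat u^\infty_a(m)|\leq C_p'\,2^{-lp}(1+a+|m|),
\]
so $\bu^\infty$ is smooth.

Finally let $J\to\infty$ with $(a,m)$ fixed. Since $1-\sigma_\eps(a,m)=O(\eps)$, we have $\Pi_J\to1$. By \eqref{rSmall} and \eqref{limitEq}, $\hat u_a^\infty(m)\to\hat u_a(m)$.
\end{proof}

This brings us to the main theorem.

\begin{theorem}[Non-uniqueness in the disc]\label{MainTh}
Let $n=2$. Assume that there are an integer $N\geq1$ and an arc $A\subset\Gamma$ of length less than $\pi$ such that $z^N\in A$ for all $z\in E$. Then the real valued functions $f\in C^\infty(\ol\Omega)$ with $B_Ef=0$ form an infinite dimensional space. In particular, this holds if $E$ lies in an arc of length less than $\pi$.
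\end{theorem}

\begin{proof}
After a rotation of the disc, $A$ is centered at $-1$. Choose $\pi/2<\rho<\rho'<\pi$ with $E\cap\Gamma_{\rho'}=\emptyset$. A finite dimensional space of sequences is closed under convergence of the coefficients. By Lemma \ref{roughLemma} and Proposition \ref{densityProp}, the smooth admissible sequences in $X_{\rho'}$ therefore form an infinite dimensional space. Lemma \ref{traceLemma} maps it injectively into the kernel of $B_E$.
\end{proof}

\begin{cor}\label{arcsCor}
The conclusion of Theorem \ref{MainTh} holds if $E$ is a union of $k$ arcs, each of length at most $8^{-k}$.
\end{cor}

\begin{proof}
Let $e^{i\fii_1},\dots,e^{i\fii_k}$ be the centers of the arcs. By Dirichlet's approximation theorem there is $1\leq N\leq8^k$ such that each $N\fii_j$ is within $\pi/4$ of $2\pi\mathbb{Z}$. Then $|\arg z^N|\leq\pi/4+1/2<\pi/2$ on $E$.
\end{proof}

\section{Uniqueness for the broken ray transform}\label{S:uniqueness}

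We first show that $\pi$ cannot be replaced by a larger number in Theorem \ref{MainTh}. The induction on moments follows Strichartz's proof of the support theorem \cite{strichartz}.

\begin{theorem}[Uniqueness for long arcs]\label{longArcTh}
Let $n=2$, and let $E$ contain an arc of length greater than $\pi$. If $f\in C(\ol\Omega)$ and $B_Ef=0$, then $f=0$.
\end{theorem}

\begin{proof}
After a rotation, $E\supset\{e^{i\fii}:\fii_0<|\fii|\leq\pi\}$ with $0<\fii_0<\pi/2$. Let $r_0=\cos\fii_0$ and $D=\{z\in\ol\Omega:\re z\geq r_0\}$, and extend $f$ by zero. The integral of $f$ vanishes on each line which misses the convex set $D$. By Helgason's support theorem \cite{helgason}, applied to mollifications of $f$, the support of $f$ lies in $D$. Put $\tilde f(r,\fii)=f(re^{i\fii})$ for $|\fii|\leq\fii_0$, and $\tilde f(r,\fii)=0$ for all other real $\fii$.

Fix $\fii_1\in(\fii_0,\pi/2)$. For $|\fii|\leq\fii_1$ and small $c>0$, consider the two chords from $e^{i\fii}$ at distance $c$ from the origin. Their other endpoints are close to $-e^{i\fii}$, so they form a broken ray. Only their initial parts, along which $r$ decreases from $1$ to $r_0$, can meet $D$. With $\vartheta=\arcsin(c/r)-\arcsin c$ we obtain
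\begin{equation}\label{Vline}
\int_{r_0}^1\big[\tilde f(r,\fii+\vartheta)+\tilde f(r,\fii-\vartheta)\big]\frac{dr}{\sqrt{1-c^2/r^2}}=0 .
\end{equation}
For small $c$ this also holds when $|\fii|>\fii_1$, since the integrand then vanishes.

Let $f_j(r)=\int\fii^j\tilde f(r,\fii)\,d\fii$, and assume that $f_l=0$ for all $l<j$. Multiplying \eqref{Vline} by $\fii^j$ and integrating over $\mathbb{R}$ gives $\int_{r_0}^1f_j(r)(1-c^2/r^2)^{-1/2}dr=0$. Expansion in $c$ shows that $f_j$ is orthogonal on $[r_0,1]$ to all polynomials in $r^{-2}$, so $f_j=0$. By induction all the moments vanish, and $f=0$.
\end{proof}

For the rest of the paper let $n\geq3$, and let $f$ be real valued and continuous, with compact support in $\Omega$. We use analytic wave front sets, following the method of Boman and Quinto \cite{bomanQuinto}.

Let $\cG$ be the analytic manifold of oriented lines whose distance $c$ from the origin satisfies $0<c<1$, and let $g(\ell)$ be the integral of $f$ over $\ell\in\cG$. For $x\in\ell$ and $0\neq\xi\perp\ell$, let $\eta_{x,\xi}\in T^*_\ell\cG$ be the covector which assigns to a variation of $\ell$ the scalar product of $\xi$ with the displacement at $x$. We need two known facts.

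\begin{itemize}
\item[(a)] The set $\WF(g)$ consists exactly of the covectors $\eta_{x,\xi}\in T_\ell^*\cG$ with $(x,\xi)\in\WF(f)$, $x\in\ell$ and $\xi\perp\ell$.
\item[(b)] Let $v$ be a distribution and $Y$ an analytic vector field. If each covector in $\WF(v)$ annihilates $Y$, then the support of $v$ is invariant under the flow of $Y$.
\end{itemize}

In (a), one inclusion is the rule for pullbacks and fiber integrals \cite[Section 8.5]{hormander}. The other is the analytic regularity theorem for double fibration transforms under the Bolker condition \cite{MST}. That condition holds here: for the lines $s\mapsto(s,y+sv)$ we have $\eta_{x,\xi}=\xi'\cdot dy+x_1\xi'\cdot dv$ with $\xi'=(\xi_2,\dots,\xi_n)\neq0$, and from this $(x,\xi)$ is recovered uniquely and smoothly. Fact (b) combines the theorem that the normals to the support of $v$ lie in $\WF(v)$ with Bony's criterion for the invariance of a closed set; both are in \cite[Section 8.5]{hormander}.

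Each $\ell\in\cG$ spans a plane through the origin. We identify this plane with $\mathbb{C}$ so that
\[
\ell=\{e^{i\fii}(c+it):\ t\in\mathbb{R}\},\qquad c=\cos\alpha,\quad 0<\alpha<\pi/2,
\]
oriented by increasing $t$. Rotating each line in its own plane defines the analytic vector field $Y=\partial_\fii$ on $\cG$. The billiard map $T:\cG\to\cG$ adds $2\alpha$ to $\fii$. It is analytic, preserves $Y$, and commutes with the rotations of $\mathbb{R}^n$. On variations within the plane, and for $x=e^{i\fii}(c+it)$, we have
\begin{equation}\label{inPlane}
\eta_{x,\xi}=\frac{x\cdot\xi}{c}\,(dc-t\,d\fii).
\end{equation}

\begin{lemma}\label{WFLemma}
If $B_Ef=0$ and $(x,\xi)\in\WF(f)$, then $x\wedge\xi=0$ or $x\cdot\xi=0$.
\end{lemma}

\begin{proof}
Suppose that neither holds. Then $0<r:=|x|<1$. For a unit vector $\theta\perp\xi$, the line $\ell$ through $x$ with direction $\theta$ belongs to $\cG$. Write $t=x\cdot\theta=r\sin\beta$ with $|\beta|<\pi/2$, so that $\alpha=\arccos(r\cos\beta)$.

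For an integer $j\neq0$, consider the meromorphic function
\[
\Phi_j(\beta):=\cot\beta-\cot(\beta-2j\alpha)-2j\cot\alpha .
\]
Near $\beta=0$ we have $\alpha=\alpha_0+\frac12\beta^2\cot\alpha_0+O(\beta^4)$, where $\alpha_0=\arccos r$. If $2j\alpha_0\notin\pi\mathbb{Z}$, then $\Phi_j$ has a pole at $0$. Otherwise $\Phi_j(\beta)\to-3j\cot\alpha_0\neq0$ as $\beta\to0$. In either case $\Phi_j$ has at most countably many zeros.

The directions $\theta\perp\xi$ for which the plane of $\ell$ meets $E$ form an open set. It is nonempty, since it contains the direction of $e-\frac{e\cdot\xi}{x\cdot\xi}x$ for any $e\in E$ not parallel to $x$. Because $n\geq3$ and $x\wedge\xi\neq0$, the level sets of $\theta\mapsto x\cdot\theta$ have measure zero in the unit sphere of $\xi^\perp$. We can therefore choose $\theta$ in this open set so that $\theta\notin\mathrm{span}(x,\xi)$, $t\neq0$, $\alpha/\pi$ is irrational, and $\beta$ is not a zero of any $\Phi_j$.

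The trajectory of $\ell$ reaches $E$ in both directions. Hence $\sum_{j=j_1}^{j_2}g\circ T^j=0$ near $\ell$, for some $j_1\leq0\leq j_2$. By (a), there are $j\neq0$, $\tilde x\in T^j\ell$ and $\tilde\xi\perp T^j\ell$ with
\begin{equation}\label{conjugate}
\eta_{x,\xi}=(T^j)^*\eta_{\tilde x,\tilde\xi} .
\end{equation}
Evaluating \eqref{conjugate} on the infinitesimal rotations of $\mathbb{R}^n$ gives $x\wedge\xi=\tilde x\wedge\tilde\xi$. So $\tilde x$ lies both in $\mathrm{span}(x,\xi)$ and in $\mathrm{span}(x,\theta)$, and is thus parallel to $x$. Its parameter on $T^j\ell$ is therefore $\tilde t=c\tan(\beta-2j\alpha)$, while $t=c\tan\beta$.

Now restrict \eqref{conjugate} to variations within the plane. By \eqref{inPlane} and $d\alpha=-dc/\sin\alpha$, the form $dc-t\,d\fii$ is a multiple of $(1+2j\tilde t/\sin\alpha)\,dc-\tilde t\,d\fii$. Hence $\tilde t\neq0$ and
\[
\frac1t=\frac1{\tilde t}+\frac{2j}{\sin\alpha}.
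\]
Multiplied by $c$, this says that $\Phi_j(\beta)=0$, a contradiction.
\end{proof}

\begin{theorem}[Uniqueness in higher dimensions]\label{ballTh}
Let $n\geq3$, and let $E\subset\Gamma$ be any nonempty open set. If $f$ is continuous with compact support in $\Omega$ and $B_Ef=0$, then $f=0$.
\end{theorem}

\begin{proof}
We may assume that $f$ is real. By \eqref{inPlane}, $\eta_{x,\xi}(Y)=-t\,(x\cdot\xi)/c$. This vanishes if $x\cdot\xi=0$. It also vanishes if $x\wedge\xi=0$, for then $t=0$. By Lemma \ref{WFLemma} and (a), each covector in $\WF(g)$ annihilates $Y$. Since $T$ preserves $Y$, the same is true for $g_L:=\sum_{j=0}^{L-1}g\circ T^j$. By (b), the support of $g_L$ is invariant under the flow of $Y$.

We finish with the Fourier series argument of \cite{ilmavirta13}. Fix a plane through the origin which meets $E$, and $\alpha\in(0,\pi/2)$ with $\alpha/\pi$ irrational. There is a broken ray in this plane with angle $\alpha$. If it has $L$ chords, then $g_L$ vanishes near its first line, and hence on the orbit of that line under $Y$. For the restriction of $f$ to the plane this means that
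\[
\sum_{j=0}^{L-1}Rf(\fii+2j\alpha,\alpha)=0\qquad\text{for all }\fii .
\]
Since $\sum_{j=0}^{L-1}e^{2ijm\alpha}\neq0$ for every $m\in\mathbb{Z}$, we get $Rf(\cdot,\alpha)=0$. By continuity the Radon transform of the restriction vanishes, and so does the restriction. The planes through the origin which meet $E$ cover $\Omega$, so $f=0$.
\end{proof}

\end{document}
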